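\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremp}{Theorem}

\newcommand{\R}{\mathbb{R}}

\title{A short proof of the coloured Tverberg theorem\\ with equal coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Sober\'on proved that $(k-1)d+1$ colour classes of $k$ points in $\R^d$ can be split into $k$ colourful sets whose convex hulls intersect with equal coefficients, and that fewer classes do not suffice. We prove the first statement by minimising a single function: a linear dependence rules out a minimum where all coefficients are positive, and a cyclic shift rules out a minimum where one of them is zero. The argument needs neither Tverberg's theorem nor any form of Carath\'eodory's theorem, and it makes no general position assumption. The second statement follows from an explicit example. The same function also gives Sober\'on's version with tolerance.
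\end{abstract}

\section{Introduction}

The results discussed in this note descend from the following theorem.

\begin{theoremp}[Tverberg \cite{Tve66}]
Any $(k-1)(d+1)+1$ points of $\R^d$ can be divided into $k$ parts whose convex hulls share a point.
\end{theoremp}

In the coloured setting the points come in classes $F_1, \ldots, F_n \subset \R^d$. A \emph{colourful $k$-partition} consists of $k$ disjoint sets $A_i = \{x^i_1, \ldots, x^i_n\}$ with $x^i_j \in F_j$. Throughout, $k \ge 2$. B\'ar\'any and Larman \cite{BL92} conjectured that $d+1$ classes of size $k$ always have a colourful $k$-partition with intersecting convex hulls, and proved this in the plane. Blagojevi\'c, Matschke and Ziegler \cite{BMZ15} settled the case when $k+1$ is prime, and Sober\'on \cite{Sob26} recently settled the case when $k$ is prime. The survey \cite{BS18} describes the earlier history.

With more classes one can ask for a stronger conclusion. The convex hulls of $A_1, \ldots, A_k$ \emph{intersect with equal coefficients} if there are $\alpha_1, \ldots, \alpha_n \ge 0$ with sum $1$ such that the point $\sum_j \alpha_j x^i_j$ does not depend on $i$. Our purpose is to give a simple proof of the main theorem of \cite{Sob15}.

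\begin{theorem}[Sober\'on]\label{equal}
If $n=(k-1)d+1$, then any $n$ classes of $k$ points in $\R^d$ have a colourful $k$-partition whose convex hulls intersect with equal coefficients. If $n \le (k-1)d$, then for every $t \ge k$ there are $n$ classes of $t$ points in $\R^d$ with no such partition.
\end{theorem}

For $k=2$, Sober\'on observed that linear algebra is enough. One takes a linear dependence among the vectors $x^1_j - x^2_j$ and removes each negative sign by exchanging the two points of that class.

For general $k$, the two proofs we know of both rest on a substantial theorem. The one in \cite{Sob15} adapts the tensor construction of Sarkaria \cite{Sar92} and B\'ar\'any and Onn \cite{BO97}, and then applies B\'ar\'any's colourful Carath\'eodory theorem \cite{Bar82}. Blagojevi\'c, Frick and Ziegler \cite[Theorem 8.3]{BFZ14} add coordinates that record the weight of each colour, and then apply Tverberg's theorem. These reductions are short, and the difficulty lies in the theorem that is quoted.

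The proof below quotes nothing. To the two ingredients of the case $k=2$, a linear dependence and the reordering of a class, it adds the function
\[
\Big\| \sum_j \alpha_j v_j \Big\|^2 - \sum_j \alpha_j^{3/2},
\]
where the vector $v_j$ lists the points of $F_j$ in some order. Minimising a distance and improving it with an unused colour is B\'ar\'any's idea \cite{Bar82}. What we contribute is the second term, which makes it unnecessary to produce an unused colour. The same function proves the other theorem of \cite{Sob15} on equal coefficients.

\begin{theorem}[Sober\'on]\label{tolerance}
Let $d \ge 2$ and $r \ge 0$. Any $(r+1)(k-1)d+1$ classes of $k$ points in $\R^d$ have a colourful $k$-partition whose convex hulls still intersect with equal coefficients after any $r$ classes are deleted.
\end{theorem}

Section \ref{prelim} fixes the notation, section \ref{proofs} contains the proofs, and section \ref{remarks} compares the argument with earlier ones.

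\section{Preliminaries}\label{prelim}

Let $F_1, \ldots, F_n$ have $k$ points each. Translating one class moves all $k$ points $\sum_j \alpha_j x^i_j$ by the same vector, so we may assume that the points of each class add up to $0$. An \emph{ordering} $v_j = (x^1_j, \ldots, x^k_j)$ of $F_j$ is then a vector in the Euclidean space
\[
W = \{ (z_1, \ldots, z_k) \in (\R^d)^k : z_1 + \cdots + z_k = 0 \}, \qquad \dim W = (k-1)d.
\]
Choosing an ordering of every class is the same as choosing a colourful $k$-partition. We call a family of ordered classes \emph{balanced} if $\sum_j \alpha_j v_j = 0$ for some $\alpha_j \ge 0$, not all zero. After scaling the $\alpha_j$ to have sum $1$, this says that the convex hulls meet at the origin with equal coefficients.

The $k$ cyclic shifts of $v_j$ are orderings of $F_j$, and their sum is $0$. Therefore,
\begin{equation}\label{shift}
\text{for every } y \in W, \text{ some cyclic shift } v \text{ of } v_j \text{ has } \langle y, v \rangle \le 0.
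\end{equation}

\section{Proofs of theorems \ref{equal} and \ref{tolerance}}\label{proofs}

\begin{proof}[Proof of theorem \ref{equal}]
Let $n = (k-1)d+1$, and suppose that no choice of orderings is balanced. For orderings $v_1, \ldots, v_n$ and $\alpha \in [0,\infty)^n$, put
\[
y = \sum_j \alpha_j v_j, \qquad \Phi = \|y\|^2 - \sum_j \alpha_j^{3/2}.
\]
There are finitely many orderings and $y$ never vanishes on the compact set $\sum_j \alpha_j = 1$. Hence $\|y\| \ge cs$ for a constant $c>0$, where $s = \sum_j \alpha_j$. Thus $\Phi \ge c^2s^2 - s^{3/2}$, which tends to infinity with $s$. So we can choose the orderings and $\alpha$ to minimise $\Phi$.

\smallskip
\emph{Case 1: some $\alpha_j$ is zero.} Reordering $F_j$ affects neither $y$ nor $\Phi$, so by \eqref{shift} we may assume that $\langle y, v_j \rangle \le 0$. Raising $\alpha_j$ to $\varepsilon$ changes $\Phi$ by at most $\varepsilon^2 \|v_j\|^2 - \varepsilon^{3/2}$, which is negative for small $\varepsilon > 0$.

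\smallskip
\emph{Case 2: every $\alpha_j$ is positive.} As $n > \dim W$, there is $\lambda \neq 0$ with $\sum_j \lambda_j v_j = 0$. Scale it so that $|\lambda_j| \le \alpha_j$ for all $j$. Both $\alpha + \lambda$ and $\alpha - \lambda$ give the same $y$ as $\alpha$. Since $\sum_j \alpha_j^{3/2}$ is strictly convex, one of them makes this sum larger, and so makes $\Phi$ smaller.

\smallskip
Both cases contradict minimality, which proves the first statement.

\medskip
Now let $n \le (k-1)d$. Assign to each $j$ a standard basis vector $e(j)$ of $\R^d$, using none more than $k-1$ times, and take
\[
F_j = \{ k^m e(j) : m = (j-1)t+1, \ldots, jt \}.
\]
Suppose that some colourful $k$-partition has $\sum_j \alpha_j x^i_j = z$ for all $i$, where the $\alpha_j \ge 0$ have sum $1$. Then $z$ has a positive coordinate $\zeta$. For each $i$, the number $\zeta$ is the sum of the terms $\alpha_j \|x^i_j\|$ over the at most $k-1$ classes on the corresponding axis, so one of these terms lies in $(\zeta/k, \zeta]$. As there are $k$ values of $i$, two of them use the same $j$. This is impossible, because the norms of two points of $F_j$ differ by a factor of at least $k$.
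\end{proof}

The induction in the next proof, including the simultaneous shift, comes from Sober\'on and Strausz \cite{SS12}. We run it with $\Phi$ in place of their distance function.

\begin{proof}[Proof of theorem \ref{tolerance}]
Put $p = (k-1)d$, so that $p \ge k$. We show by induction on $r$ that $(r+1)p+1$ classes can be ordered so that they stay balanced after any $r$ of them are deleted. The case $r=0$ was proved above, so let $r \ge 1$.

Suppose first that some $p$ classes can be ordered to be balanced. Order them so, and apply the induction hypothesis to the other $rp+1$. A deletion of $r$ classes either misses the first group or takes at most $r-1$ from the second, and we are done.

Otherwise, the growth estimate above shows that $\Phi$ attains a minimum $\mu$ over all orderings and all $\alpha \ge 0$ with at most $p$ non-zero entries. Fix a minimiser, its vector $y$, and a set $J$ of $p$ indices containing its support. Reorder the $rp+1$ classes outside $J$ by the induction hypothesis. Since a cyclic shift is a linear map of $W$, applying the same shift to all of them preserves their balanced subfamilies. By \eqref{shift} and $rp+1 > rk$, one of the $k$ shifts gives $\langle y, v_l \rangle \le 0$ for at least $r+1$ indices $l \notin J$. Apply that shift.

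For each such $l$, the family indexed by $J \cup \{l\}$ is balanced. If it were not, then $\Phi$, as a function of these $p+1$ coefficients with the orderings fixed, would attain a minimum. The computation in Case 1 shows that this minimum is less than $\mu$. So all $p+1$ coefficients are positive there, and Case 2 gives a contradiction.

Now delete $r$ classes. If one of them is in $J$, then at most $r-1$ are outside $J$, and the induction hypothesis applies. If none is in $J$, then one of the balanced families $J \cup \{l\}$ survives.
\end{proof}

\section{Remarks on the proof}\label{remarks}

The closest earlier argument is B\'ar\'any's proof of the colourful Carath\'eodory theorem \cite{Bar82}. It takes the colourful simplex nearest to the origin and places its nearest point in a supporting hyperplane. It then applies Carath\'eodory's theorem within that hyperplane to free a colour, and exchanges the point of that colour. Case 1 is a form of this exchange, while the supporting hyperplane and the reduction of the support are no longer needed. The exponent is chosen for this purpose, and any number in $(1,2)$ would do: Case 1 needs it to be less than $2$, and Case 2 needs it to be greater than $1$. We have not found such a term in earlier proofs.

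Roudneff's proof of Tverberg's theorem \cite{Rou01} (see also \cite{BS18}) minimises a sum of squared distances as well. It frees a point by a dimension count in general position. The recent proof of Tverberg's theorem by B\'ar\'any \cite{Bar23} moves points in general position, and Polyanskii's proof of the colourful Carath\'eodory theorem \cite{Pol26} uses triangulations and the KKM lemma.

Our argument also proves the two theorems that it avoids. Only the finiteness of the classes and the existence of a choice with $\langle y, v_j \rangle \le 0$ were used. It therefore applies unchanged to any $p+1$ finite subsets of $\R^p$ whose convex hulls contain the origin, and this is the colourful Carath\'eodory theorem.

For Tverberg's theorem, note that the existence proof allows repeated points in a class. Given $a_1, \ldots, a_n \in \R^d$ with $n = (k-1)(d+1)+1$, let $F_j$ consist of $(a_j,1) \in \R^{d+1}$ and $k-1$ copies of the origin. We obtain a partition $I_1, \ldots, I_k$ of the indices, and $\alpha_j \ge 0$ with sum $1$, such that $\sum_{j \in I_i} \alpha_j (a_j,1)$ does not depend on $i$. Its last coordinate must be $1/k$, so $k\sum_{j \in I_i} \alpha_j a_j$ lies in the convex hull of every part.

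\end{document}
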